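# The sharp regularization threshold for pathwise uniqueness in the stochastic Landau–Lifshitz–Gilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chugreeva and Melcher proved that the stochastic Landau–Lifshitz–Gilbert equation on $\mathbb T^3$ has a unique stochastically strong solution when the exchange energy is regularized in $H^2$. They left open regularization in $H^s$ for $s>3/2$. We prove global strong solvability and pathwise uniqueness for every $s\ge d/2$, on $\mathbb T^d$ and $\mathbb R^d$, for arbitrary finite-energy data. Any unbounded gain over the critical symbol $|\xi|^d$ excludes singularities and preserves topology. At the endpoint $s=d/2$, uniqueness holds among right-continuous solutions, and the singular times are locally finite. On $\mathbb T^3$ the threshold is sharp: for $1<s<3/2$ we construct a continuum of solutions that separate instantly.

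## 1. Introduction

Let $D=\mathbb T^d=\mathbb R^d/\mathbb Z^d$ or $D=\mathbb R^d$, and let $\lambda>0$. We study
$$
dm=\big(m\times Am+\lambda\, m\times(m\times Am)\big)\,dt+\sum_{k\ge1}(m\times h_k)\circ dB^k,\qquad m(0)=m^0, \tag{1}
$$
for $m(t):D\to\mathbb S^2$. Here $A$ is a Fourier multiplier. The model case is $A=\varepsilon^2(-\Delta)^s-\Delta$ with $\varepsilon>0$.

### 1.1 Previous results

Chugreeva and Melcher [6] proved strong existence, pathwise uniqueness and preservation of topology for $s=2$ on $\mathbb T^2$ and $\mathbb T^3$. They explain that their argument does not extend to fractional $s>3/2$, and they also ask about $\mathbb R^3$. Goldys, Jiao and Melcher [10] obtained the corresponding results on $\mathbb R^2$ and $\mathbb R^3$ for a model with transport noise, again with $s=2$.

For $A=-\Delta$, Brzeźniak, Goldys and Jegaraj constructed martingale solutions in dimension three [4] and proved pathwise uniqueness in dimension one [5]. In dimension two, solutions with finitely many singular times were constructed by Hocquet [14] without precession, and by Goldys, Jiao and Melcher [11] with precession. In dimension three, Lasarzik, Metzger and Reiter [15] obtained stochastically strong solutions of a relaxed harmonic map flow, with $|m|\le1$.

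Without noise, there are large-data critical results in dimension two [9, 13, 20] and for polyharmonic and half-harmonic heat flows [18, 21, 22]. Melcher and Sakellaris [17] treated $A=(-\Delta)^{1/2}$ with precession for small data. Non-uniqueness for $A=-\Delta$ in dimension three is due to Coron [7] for the heat flow and to Alouges and Soyeur [1] with precession.

### 1.2 Setting

We make the following assumption on the symbol $a$ of $A$.

**(A)** The function $a:\mathbb R^d\to\mathbb R$ is continuous, even, smooth away from $0$, and $a(0)=0$. There is a nondecreasing $\mu:[1,\infty)\to[1,\infty)$ with $\mu(2r)\le C\mu(r)$ such that
$$
|\partial^\alpha a(\xi)|\le C_\alpha|\xi|^{d-|\alpha|}\mu(|\xi|)\quad(|\xi|\ge1,\ \text{all }\alpha),\qquad a(\xi)\ge c|\xi|^d\mu(|\xi|)\quad(|\xi|\text{ large}).
$$

Put $\mu_j=\mu(2^j)$ and $\mu_\infty=\lim_j\mu_j$. Examples are:

- $|\xi|^{2s}$ with $s\ge d/2$;
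- $\varepsilon^2|\xi|^{2s}\pm|\xi|^2$ with $s\ge d/2$ and $s>1$;
- $|\xi|^d\log\log(20+|\xi|^2)$, for which $\mu_\infty=\infty$ although the energy space does not embed in $L^\infty$.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing. Fix $c_0\ge1$ with $p:=a+c_0\ge1$, and define Hilbert spaces $W\subset V\subset L^2$ by
$$
\|f\|_V^2=\langle(A+c_0)f,f\rangle,\qquad \|f\|_W=\|(A+c_0)f\|.
$$
Thus $V\subset H^{d/2}$ and $W\subset H^d\subset L^\infty$. In the model case, $V=H^s$ and $W=H^{2s}$. We assume

**(H)** $\ \sum_k\nu_k^2<\infty$, where $\nu_k=\|h_k\|_V+\|h_k\|_\infty$.

Fix $e\in\mathbb S^2$ and let $\mathcal M=\{m\in e+V:|m|=1\text{ a.e.}\}$. For $m\in\mathcal M$ we write $f=m-e$, $Am=Af$ and $E(m)=\frac12\langle Af,f\rangle$. The distribution $F(m)=m\times Am$ is defined by
$$
\langle F(m),\phi\rangle=\langle Am,\phi\times m\rangle,\qquad \phi\in C_c^\infty(D;\mathbb R^3).
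$$
When $F(m)\in L^2$, put $b(m)=F(m)+\lambda m\times F(m)$.

A stochastic basis has a complete right-continuous filtration and independent Brownian motions $B^k$. A **solution** is an adapted $\mathcal M$-valued process with the following properties, almost surely and on every bounded time interval:

- $f$ is continuous in $L^2$ and bounded in $V$;
- $\int\|F(m)\|^2dt<\infty$;
- equation (1) holds in $L^2$ in Itô form, with drift $b(m)+\frac12\sum_k(m\times h_k)\times h_k$.

Solutions up to a stopping time are defined in the same way. The **energy defect** of a solution is
$$
\mathcal D(t)=E(m^0)-E(m(t))+\int_0^t\big(Q(m)-\lambda\|F(m)\|^2\big)dr+\sum_k\int_0^t\langle Am,m\times h_k\rangle\,dB^k,
$$
where
$$
Q(m)=\tfrac12\sum_k\Big(\langle Am,(m\times h_k)\times h_k\rangle+\langle A(m\times h_k),m\times h_k\rangle\Big).
$$
The energy identity is the statement $\mathcal D\equiv0$. Elements of $\mathcal M$ have a homotopy class in the sense of Brezis and Nirenberg [3], which we recall in Section 6.

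### 1.3 Results

**Theorem 1.** Assume (A) and (H), and let $m^0\in\mathcal M$.

**(a) Existence.** On every stochastic basis there is a global solution adapted to the augmented Brownian filtration. Its paths are right-continuous in $V$ and locally $\beta$-Hölder in $L^2$ for every $\beta<1/2$. For all $T<\infty$ and $1\le q<\infty$,
$$
\mathbb E\Big[\Big(\sup_{t\le T}\|f(t)\|_V^2+\int_0^T\|F(m)\|^2dt\Big)^q\Big]<\infty .
$$

**(b) Uniqueness.** Consider two solutions on the same basis with initial value $m^0$. If both are continuous in $V$ at $t=0$, they almost surely agree on an interval $[0,t_1(\omega)]$ with $t_1>0$. If both are right-continuous in $V$ at all times, they are indistinguishable. Right-continuity is automatic when $\mathcal D$ is nondecreasing.

**(c) Subcritical case.** If $\mu_\infty=\infty$, the solution in (a) is the only solution. Almost surely,
$$
f\in C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);W),
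$$
the energy identity holds, and the homotopy class is constant.

If $\sum_j\mu_j^{-1}<\infty$, as for $s>d/2$, uniqueness persists when the condition on $F(m)$ is dropped and (1) is read in $V'$.

**(d) Critical case.** If $\mu_\infty<\infty$, there is $\gamma>0$, depending only on $A$, with the following property. Let $\Sigma$ be the set of times at which the solution in (a) is discontinuous in $V$. Then $\#(\Sigma\cap[0,T])$ has moments of all orders. At each time in $\Sigma$ the energy drops by at least $\gamma$, and $\mathcal D(t)$ is the sum of the drops up to time $t$. On $[0,\infty)\setminus\Sigma$, the function $f$ is locally square integrable in $W$ and the homotopy class is locally constant.

The definition of a solution also makes sense for the model operator with $s<d/2$.

**Theorem 2.** Let $D=\mathbb T^3$ and $A=\varepsilon^2(-\Delta)^s-\Delta$ with $1<s<3/2$. Let the $h_k$ be constant vectors, possibly zero, with $\sum_k|h_k|^2<\infty$. Suppose that $m^0\in H^s(\mathbb T^3;\mathbb S^2)$ and that
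$$
x_1\longmapsto\int_{\mathbb T^2}m^0\cdot(\partial_2m^0\times\partial_3m^0)\,dx_2\,dx_3 \tag{2}
$$
is not a.e. constant. Such data exist.

Then there are global solutions $m^\theta$, $\theta\in\mathbb R$, with initial value $m^0$, adapted to the Brownian filtration and continuous in $H^s$ at $t=0$. Almost surely, no two of them agree on any interval $[0,t_1]$ with $t_1>0$.

Hence, for the model operator on $\mathbb T^3$ with $s>1$, **local pathwise uniqueness as in Theorem 1(b) holds for all data and all admissible noises if and only if $s\ge3/2$.**

Theorem 1 answers both questions of [6]. To my knowledge, the endpoint result for $d=3$, $s=3/2$, the result for arbitrarily slowly growing $\mu$, and Theorem 2 are new even without noise. We do not decide whether $\Sigma$ can be nonempty for $d=3$, $s=3/2$. We also do not treat the transport noise of [10].

Several ideas come from earlier work:

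- The splitting into normal and tangential parts follows the regularity theory of critical harmonic maps [8, 19].
- Continuation past energy drops follows Struwe [20], and uniqueness through regularity follows Freire [9].
- The difference identity (10) appears for $(-\Delta)^{1/2}$ in [17].
- The rotation in Section 4 is the Doss–Sussmann transformation, as used in [12].
- Theorem 2 combines penalization [1] with the stationarity and relaxed-energy ideas of [7, 2].

## 2. Fourier preliminaries

Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ on $|\xi|\le1$ and $\chi=0$ on $|\xi|\ge2$. Let $S_j$ have symbol $\chi(2^{-j}\xi)$, and set $P_0=S_0$ and $P_j=S_j-S_{j-1}$. With $a_j=2^{jd}\mu_j$, we have
$$
2a_j\le a_{j+1}\le Ca_j,\qquad \|f\|_V^2\simeq\sum_ja_j\|P_jf\|^2,\qquad \|f\|_W^2\simeq\sum_ja_j^2\|P_jf\|^2.
$$
We use Bernstein's inequality $\|g\|_\infty\le C2^{jd/2}\|g\|$ for $g$ with spectrum in $|\xi|\le C2^j$.

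For $n\ge1$, let $A_n$ have symbol $\min(a,n)$. Put $p_n=\min(a,n)+c_0$ and $\|f\|_{V_n}^2=\langle(A_n+c_0)f,f\rangle$. We allow $n=\infty$, with $A_\infty=A$.

**Lemma 3.** Uniformly in $n\le\infty$,
$$
\|fg\|_{V_n}\le C\big(\|f\|_{V_n}\|g\|_\infty+\|f\|_\infty\|g\|_V\big).
$$

*Proof.* First let $n=\infty$. For $j\ge3$ we have $P_j(S_{j-3}f\,S_{j-3}g)=0$. Therefore
$$
a_j^{1/2}\|P_j(fg)\|\le C\sum_{k\ge j-2}2^{(j-k)/2}a_k^{1/2}\big(\|P_kf\|\|g\|_\infty+\|f\|_\infty\|P_kg\|\big).
$$
Apply Young's inequality for sequences. The terms $j\le2$ are bounded directly.

For finite $n$, choose $J$ with $a_J\simeq n$. Then $\|S_Jf\|_V+\sqrt n\,\|f-S_Jf\|\le C\|f\|_{V_n}$. Apply the first case to $(S_Jf)g$, and the bound $\|\cdot\|_{V_n}\le C\sqrt n\|\cdot\|$ to $(f-S_Jf)g$. ∎

In particular, if $m=e+f$ and $|m|=1$, then
$$
\|m\times h_k\|_{V_n}\le C\nu_k(1+\|f\|_{V_n}),\qquad \|(m\times h_k)\times h_k\|_{V_n}\le C\nu_k^2(1+\|f\|_{V_n}). \tag{3}
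$$
Thus $\mathcal D$ is well defined. By density, the formula defining $F(m)$ extends to $\phi\in W$.

**Lemma 4.** Suppose $n_i\to\infty$, where $n_i=\infty$ is allowed. Suppose $f^i\rightharpoonup f$ in $L^2$ and $\sup_i\|f^i\|_{V_{n_i}}<\infty$. Then $\|f\|_V\le\liminf_i\|f^i\|_{V_{n_i}}$, and for $\phi\in C_c^\infty$,
$$
\langle A_{n_i}f^i,\phi\times(e+f^i)\rangle\to\langle Af,\phi\times(e+f)\rangle .
$$

*Proof.* The first claim follows from weak lower semicontinuity of each $\|\cdot\|_{V_n}$ and monotone convergence. The linear terms converge because $A_n(\phi\times e)\to A(\phi\times e)$ in $L^2$.

For the quadratic terms, write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For some $M$,
$$
p(\xi)\le C\langle\xi-\eta\rangle^Mp(\eta),\qquad |\nabla\log p(\xi)|\le C|\xi|^{-1}\quad(|\xi|\ge1). \tag{4}
$$
The Lipschitz truncations $p_n$ satisfy the same bounds, uniformly in $n$. It follows that
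$$
|p_n(\xi)-p_n(\eta)|\le C\langle\xi-\eta\rangle^{M+1}\langle\eta\rangle^{-1}\sqrt{p_n(\xi)p_n(\eta)}.
$$
Indeed, use the second bound in (4) when $|\eta|\ge2$ and $|\xi-\eta|\le|\eta|/2$. Otherwise $\langle\eta\rangle\le C\langle\xi-\eta\rangle$, and the first bound suffices.

Consider the symmetric form
$$
\Gamma_n(f,g)=\tfrac12\langle A_nf,\phi\times g\rangle+\tfrac12\langle A_ng,\phi\times f\rangle.
$$
Its Fourier kernel is bounded by $C|\hat\phi(\xi-\eta)||p_n(\xi)-p_n(\eta)|$. Hence $|\Gamma_n(f,g)|\le C_\phi\|f\|_{V_n}\|\langle\nabla\rangle^{-1}g\|_{V_n}$, and so
$$
|\Gamma_n(f,f)-\Gamma_n(S_jf,S_jf)|\le C_\phi2^{-j}\|f\|_{V_n}^2.
$$
For fixed $j$, we have $A_{n_i}S_j=AS_j$ for large $i$. The functions $S_jf^i$ and $AS_jf^i$ converge pointwise and boundedly. Let $i\to\infty$ and then $j\to\infty$. ∎

This proof uses only (4) and $p\to\infty$. It therefore also applies to the operator in Theorem 2.

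**Lemma 5.** Let $k\ge8$, and let $f,g\in L^2$ have spectrum in $2^{k-7}\le|\xi|\le2^{k+7}$. For bounded Lipschitz $\phi$,
$$
|\langle\phi,f\times Ag+g\times Af\rangle|\le C2^{-k}a_k\|\nabla\phi\|_\infty\|f\|\|g\|.
$$

*Proof.* On such functions, $A$ is convolution with a real even kernel $K$ on $\mathbb R^d$. By (A), we can take $\int|y||K(y)|dy\le C2^{-k}a_k$. The pairing equals
$$
\int_{\mathbb R^d}K(y)\int_D\big(\phi(x)-\phi(x-y)\big)\cdot\big(f(x)\times g(x-y)\big)\,dx\,dy,
$$
and the bound follows. ∎

## 3. Two estimates for sphere-valued maps

Let $\Pi_N$ be the orthogonal projection onto frequencies $|\xi|>2^{N-1}$. For $N\ge1$ and $0<\delta\le1$, call $m\in\mathcal M$ **$(N,\delta)$-tame** if
$$
\|\Pi_Nf\|_V\le\delta\mu_N^{1/2}.
$$
This property persists when $N$ increases. For each $\delta$, every $m\in\mathcal M$ has a $V$-neighbourhood in $\mathcal M$ that is tame for a single $N$. If $\mu_\infty=\infty$, every $V$-bounded subset of $\mathcal M$ is tame for a single $N$.

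In this section, constants $C$ do not depend on $N$ or $\delta$. Let $m$ be $(N,\delta)$-tame, and put $f_k=P_kf$ and $y_k=a_k^{1/2}\|f_k\|$. Then
$$
y_k\le C\delta\mu_N^{1/2},\qquad \|f_k\|_\infty\le C2^{kd/2}\|f_k\|\le C\delta\qquad(k\ge N). \tag{5}
$$
Since $|m|=1$, summation gives $\|\nabla S_jm\|_\infty\le C2^N+C\delta2^j$. Choose $J=J(N,\delta)\ge N+20$ with $2^{N-J}\le\delta$, and so large that $a\ge ca_j$ on the spectrum of $P_j$ for $j\ge J$. For $j\ge J-4$,
$$
\|\nabla S_jm\|_\infty\le C\delta2^j,\qquad \|m-S_jm\|\le C\delta2^{-jd/2},\qquad \big\|1-|S_jm|^2\big\|_\infty\le C\delta. \tag{6}
$$
The last bound follows from Bernstein's inequality and the identity
$$
1-|S_jm|^2=S_{j+3}\big[(m-S_jm)\cdot(m+S_jm)\big].
$$

The first estimate shows that the dissipated quantity $F(m)$ controls all of $Am$.

**Proposition 6.** There is $\delta_0>0$, depending only on $A$, with the following property. If $m$ is $(N,\delta_0)$-tame and $F(m)\in L^2$, then $f\in W$ and
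$$
\|f\|_W\le C\|F(m)\|+C_N\|f\|.
$$

*Proof.* Replacing $A$ by $A(1-S_0)$ changes $F=F(m)$ by at most $C\|f\|$ in $L^2$. We may thus assume that the symbol is smooth and vanishes near $0$. Then $AP_k$ has a kernel of $L^1$ norm at most $Ca_k$.

Let $m$ be $(N,\delta)$-tame and fix $j\ge J$. Put
$$
\ell=S_{j-4}m,\qquad z=m-\ell=\sum_{k\ge j-3}f_k,\qquad \epsilon_j=\delta a_j^{1/2}\sum_{k\ge j-3}2^{(j-k)/2}y_k.
$$
Then $\delta a_j\|z\|\le C\epsilon_j$. By (5), $\|A\ell\|_\infty\le Ca_N+C\delta a_j\le C\delta a_j$. For $T=P_j$ or $T=a_j^{-1}AP_j$, the kernel of $T$ has first absolute moment at most $C2^{-j}$. So (6) gives
$$
\|[T,\ell]g\|\le C\delta\|g\|. \tag{7}
$$

*Normal part.* Apply $AP_j$ to $1=|\ell|^2+2\ell\cdot z+|z|^2$. This operator annihilates $1$ and $|\ell|^2$. Moreover,
$$
\big\|AP_j|z|^2\big\|\le Ca_j2^{jd/2}\|z\|^2\le C\delta a_j\|z\|.
$$
Since $P_jz=f_j$, estimate (7) yields
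$$
\|\ell\cdot Af_j\|\le C\epsilon_j. \tag{8}
$$

*Tangential part.* Expand
$$
F=\ell\times A\ell+z\times A\ell+\ell\times Az+z\times Az.
$$
We test against $\phi=P_j\psi$ with $\|\psi\|=1$. Since $\hat\phi$ is integrable and compactly supported, multiplication by $\phi$ is bounded on $V$, by (4). This justifies the expansion and the series below.

The first term is annihilated by $P_j$. The second has $L^2$ norm at most $C\epsilon_j$. For the third, the spectra give $P_j(\ell\times Az)=P_j(\ell\times AS_{j+3}z)$. By (7), this differs from $\ell\times Af_j$ by at most $C\epsilon_j$ in $L^2$.

In the fourth term, pairs of frequencies with $|k-l|\ge7$ do not contribute. Hence
$$
\langle\phi,z\times Az\rangle=\frac12\sum_{\substack{k,l\ge j-3\\|k-l|\le6}}\langle\phi,f_k\times Af_l+f_l\times Af_k\rangle .
$$
We have $\|\nabla\phi\|_\infty\le C2^{j+jd/2}$. Lemma 5 and (5) bound the sum by
$$
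C2^{jd/2}\,\delta\mu_N^{1/2}\sum_{k\ge j-3}2^{j-k}y_k\le C\epsilon_j.
$$
Consequently,
$$
\|\ell\times Af_j\|\le\|P_jF\|+C\epsilon_j. \tag{9}
$$

*Conclusion.* For small $\delta$, (6) gives $|\ell|\ge1/2$. Also $\|Af_j\|\ge ca_j^{1/2}y_j$. Thus (8) and (9) imply
$$
y_j\le Ca_j^{-1/2}\|P_jF\|+C\delta\sum_{k\ge j-3}2^{(j-k)/2}y_k\qquad(j\ge J).
$$
Let $w_j=\min(a_j^{1/2},L)$. Then $(w_jy_j)\in\ell^2$, and $w_j\le Cw_k$ for $k\ge j-3$, uniformly in $L$. Multiply by $w_j$, apply Young's inequality, and bound the terms $j<J$ directly:
$$
\|wy\|_{\ell^2}\le C\|F\|+C\delta\|wy\|_{\ell^2}+Ca_J\|f\|.
$$
Choose $\delta=\delta_0$ small enough to absorb the middle term, and let $L\to\infty$. ∎

**Proposition 7.** There is $\delta_1\in(0,\delta_0]$, depending only on $A$ and $\lambda$, with the following properties. Let $m=e+f$ and $m'=e+f'$ belong to $\mathcal M$, and put $u=m-m'$.

(i) If $f,f'\in W$ and $m$ is $(N,\delta_1)$-tame, then
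$$
\langle b(m)-b(m'),u\rangle\le C_N\big(1+\|f\|_W^2+\|f'\|_W^2\big)\|u\|^2.
$$

(ii) If $\sum_j\mu_j^{-1}<\infty$, then $b$ extends to a map $\mathcal M\to V'$ that is bounded on bounded sets. For $\|f\|_V,\|f'\|_V\le R$, the same pairing is at most $C_R\|u\|^2$.

*Proof.* We have
$$
\langle b(m),\phi\rangle=\langle Am,\ \phi\times m+\lambda(\phi\cdot m)m-\lambda\phi\rangle.
$$
Since $u\times m=u\times m'$ and $u\cdot m=-u\cdot m'=|u|^2/2$,
$$
\langle b(m)-b(m'),u\rangle=-\lambda\langle Au,u\rangle+\langle Au,u\times m\rangle+\tfrac\lambda2\langle Am,|u|^2m\rangle+\tfrac\lambda2\langle Am',|u|^2m'\rangle. \tag{10}
$$

(i) The embedding $H^{d/4}\subset L^4$ gives $\|u\|_{L^4}^2\le C\|u\|\|u\|_V$. So the last two terms in (10) are at most $C(\|f\|_W+\|f'\|_W)\|u\|\|u\|_V$.

In the second term, replace $A$ by $A(1-S_0)$ at a cost $C\|u\|^2$. With $u_k=P_ku$, this term becomes $-\sum_{k,l}\langle m,u_k\times Au_l\rangle$.

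In the part with $|k-l|\le3$, symmetrize in $k,l$ and replace $m$ by $S_{k+6}m$, which does not change the pairing. Use Lemma 5 and (6) for $k\ge J$, and $|m|=1$ for $k<J$. This part is bounded by
$$
C\delta_1\|u\|_V^2+Ca_J\|u\|^2.
$$

Put $\tilde f_k=(S_{k+3}-S_{k-4})f$. Up to sign, the remaining part is
$$
\sum_{k\ge4}\big\langle\tilde f_k,\ u_k\times AS_{k-4}u+S_{k-4}u\times Au_k\big\rangle. \tag{11}
$$
Estimate $u_k$ and $Au_k$ in $L^\infty$ by Bernstein's inequality. Then (11) is bounded by
$$
C\|u\|\sum_ka_k\|\tilde f_k\|\,2^{kd/2}\|u_k\|\le C\|u\|\|f\|_W\|u\|_V.
$$
Finally, $-\lambda\langle Au,u\rangle=-\lambda\|u\|_V^2+\lambda c_0\|u\|^2$. Choose $\delta_1$ with $C\delta_1\le\lambda/2$ and apply Young's inequality.

(ii) Bernstein's inequality and Cauchy–Schwarz give $\|u\|_\infty\le\eta\|u\|_V+C_\eta\|u\|$ for every $\eta>0$. By Lemma 3, $V$ is an algebra. The first formula of this proof therefore defines $b(m)\in V'$, and (10) remains valid.

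Since $\mu_\infty=\infty$, the map $m$ is $(N,\delta_1)$-tame with $N=N(R)$. The terms with $|k-l|\le3$ are handled as before. In (11), estimate the low-frequency factors in $L^\infty$ instead. This gives the bound $CR\|u\|_V\|u\|_\infty$. By Lemma 3, the last two terms in (10) are at most $C_R\|u\|_V\|u\|_\infty$. Taking $\eta$ small proves the claim. ∎

## 4. Path formulation and uniqueness

Suppose that $v$ takes values in a constant vector plus $L^2$ and solves
$$
dv=\beta\,dt+\sum_k(v\times h_k)\circ dB^k,\qquad \beta\in L^1_{\rm loc}([0,\infty);L^2).
$$
Let $v'$ solve the same equation with drift $\beta'$. Apply Itô's formula to $\int\eta\,v\cdot v'$ for $\eta\in C_c(D)$. The martingale and correction terms cancel, by antisymmetry of the cross product. Hence, in $L^1_{\rm loc}(D)$,
$$
v(t)\cdot v'(t)=v(0)\cdot v'(0)+\int_0^t(\beta\cdot v'+v\cdot\beta')\,dr. \tag{12}
$$

Let the columns of $Y(t,x)$ solve this linear equation with $\beta=0$ and $Y(0)=I$. By (H), the coefficients are globally Lipschitz, so $Y$ exists and $Y-I$ is continuous in $L^2$. By (12), $Y(t,x)$ is orthogonal.

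For processes with the regularity required of a solution, equation (1) is equivalent to
$$
Y(t)^{\mathsf T}m(t)=m^0+\int_0^tY(r)^{\mathsf T}b(m(r))\,dr. \tag{13}
$$
One direction is (12). Conversely, given (13), solve the linear equation with $\beta=b(m)$ and $v(0)=m^0$. Then (12) gives $Y^{\mathsf T}v=Y^{\mathsf T}m$, so $v=m$.

For fixed $\omega$, a **path solution** is a path that has the regularity required of a solution and satisfies (13).

**Lemma 8.** If two path solutions agree at $t_0$ and are $(N,\delta_1)$-tame throughout $[t_0,t_1]$, they agree on $[t_0,t_1]$.

*Proof.* By Proposition 6, $f,f'\in L^2(t_0,t_1;W)$. By (13) and the orthogonality of $Y$, the difference satisfies
$$
\|u(t)\|^2=2\int_{t_0}^t\langle b(m)-b(m'),u\rangle\,dr. \tag{14}
$$
Apply Proposition 7(i) and Gronwall's lemma. ∎

**Proof of Theorem 1(b).** Suppose two path solutions agree at $t_0$ and are right-continuous in $V$ there. For some $N$, both are $(N,\delta_1)$-tame on a right neighbourhood of $t_0$, so they agree on it. Taking $t_0=0$ gives the first claim. The maximal initial interval of agreement is closed, by $L^2$ continuity. This gives the second claim.

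For the last claim, note that $E(m)+\mathcal D$ is continuous in time. If $\mathcal D$ is nondecreasing, then
$$
\limsup_{t\downarrow t_0}\|f(t)\|_V\le\|f(t_0)\|_V.
$$
Solutions are weakly continuous in $V$, so right-continuity follows. ∎

We shall use the variational Itô formula [16, Theorem 4.2.5] in the following form.

> Let $X\subset H\subset X'$ be a Gelfand triple of separable Hilbert spaces. Suppose $dv=\beta\,dt+\sum_kg_k\,dB^k$ in $X'$, with $v(0)\in L^2(\Omega;H)$. Suppose $v$, $\beta$ and $(g_k)$ are progressively measurable and square integrable on $\Omega\times[0,T]$, with values in $X$, $X'$ and $\ell^2(H)$ respectively. Then $v$ is almost surely continuous in $H$, and
> $$d\|v\|_H^2=\Big(2\langle\beta,v\rangle_{X',X}+\sum_k\|g_k\|_H^2\Big)dt+2\sum_k(v,g_k)_H\,dB^k.$$

**Proof of uniqueness in Theorem 1(c).** If $\mu_\infty=\infty$, boundedness in $V$ implies tameness. Lemma 8 then applies on every $[0,T]$.

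For the last assertion of (c), apply the Itô formula to $u$ in the triple $V\subset L^2\subset V'$. Stop when $\|f\|_V$ or $\|f'\|_V$ first exceeds $R$. The noise terms cancel as in (12), so (14) holds up to that time. Apply Proposition 7(ii) and Gronwall's lemma, and let $R\to\infty$. ∎

## 5. Local existence on the given probability space

**Proposition 9.** Let $m^0$ be an $\mathcal F_0$-measurable element of $\mathcal M$. There are a stopping time $\tau\in(0,1]$ and a solution on $[0,\tau]$ with $\int_0^\tau\|f\|_W^2dt<\infty$ almost surely.

*Proof.* Split $\Omega$ into countably many $\mathcal F_0$-events and treat each separately. We may thus assume that $f^0=m^0-e$ satisfies
$$
\|f^0\|_V\le R,\qquad \|\Pi_Nf^0\|_V\le\delta_1/2,
$$
with deterministic $R$ and $N$.

*Step 1: approximation.* For finite $n$, write $A_n=n-K_n$. The symbol $(n-a)_+$ of $K_n$ is bounded and compactly supported, so $K_n$ maps $L^2$ into $L^2\cap L^\infty$. Let $\operatorname{pr}$ be the nearest-point projection onto the closed unit ball of $\mathbb R^3$. For $m=e+f$ with $f\in L^2$, put
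$$
F_n=-\operatorname{pr}(m)\times(ne+K_nf),\qquad b_n=F_n+\lambda\operatorname{pr}(m)\times F_n.
$$
The map $f\mapsto b_n$ is Lipschitz on bounded subsets of $L^2$. It has linear growth, because $|\operatorname{pr}(m)\times e|\le|f|$. Hence
$$
dm^n=b_n(m^n)\,dt+\sum_k(m^n\times h_k)\circ dB^k,\qquad m^n(0)=m^0,
$$
has a global adapted solution $m^n=e+f^n$, continuous in $L^2$.

Since $b_n\cdot m^n=0$, identity (12) gives $|m^n|=1$. Therefore $F_n=m^n\times A_nf^n$, and (13) holds with $b_n$ in place of $b$.

*Step 2: uniform bounds.* Put $Z_n=1+\|f^n\|_{V_n}^2$. We have
$$
\langle A_nf^n,b_n\rangle=-\lambda\|F_n\|^2,\qquad 2c_0\langle f^n,b_n\rangle\le\lambda\|F_n\|^2+CZ_n.
$$
Itô's formula in $L^2$ and (3) give
$$
Z_n(t)+\lambda\int_0^t\|F_n\|^2dr\le Z_n(0)+C\int_0^tZ_n\,dr+M_n(t). \tag{15}
$$
Here $M_n$ is a continuous local martingale starting at $0$, with $d[M_n]\le CZ_n^2dt$. The constants do not depend on $n$.

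The Burkholder–Davis–Gundy and Gronwall inequalities bound $\mathbb E\sup_{t\le1}Z_n^2$ and $\mathbb E\int_0^1\|F_n\|^2dt$ by $C_R$. Using also the equation for $m^n$, we obtain for $t\le1$
$$
\mathbb E\sup_{r\le t}\Big(\int_0^rZ_n+|M_n(r)|+\|f^n(r)-f^0\|\Big)\le C_R\sqrt t. \tag{16}
$$
Define
$$
\tau_n=1\wedge\inf\Big\{t:\ \|\Pi_Nf^n(t)\|_{V_n}\ge\delta_1\ \text{ or }\ Z_n(t)+\lambda\int_0^t\|F_n\|^2dr\ge R^2+2\Big\}.
$$
Splitting the norm into high and low frequencies gives
$$
\|\Pi_Nf^n(t)\|_{V_n}^2\le\tfrac14\delta_1^2+Z_n(t)-Z_n(0)+C_NR\|f^n(t)-f^0\|.
$$
By (15), (16) and Markov's inequality, $\mathbb P(\tau_n\le t)\le C_{R,N}\sqrt t$ for $t<1$. Fatou's lemma shows that the stopping time $\tau=\limsup_n\tau_n$ is almost surely positive.

*Step 3: convergence for fixed $\omega$.* Fix $0<t_1<\tau(\omega)$. The set $I(t_1)=\{n:\tau_n>t_1\}$ is infinite. For $n\in I(t_1)$ and $r,t\le t_1$, equation (13) and the definition of $\tau_n$ give
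$$
\|m^n(t)-m^n(r)\|\le\|Y(t)-Y(r)\|+C_R|t-r|^{1/2},\qquad \|(1-S_j)f^n(t)\|^2\le\frac{C_R}{\min(a_j,n)}.
$$
By Arzelà–Ascoli, every subsequence of $(m^n)_{n\in I(t_1)}$ has a further subsequence converging in $C([0,t_1];L^2_{\rm loc})$. Call its limit $m$. Then $|m|=1$, and $m$ has the same $L^2$ modulus of continuity. By Lemma 4, $f$ is bounded in $V$ and $m$ is $(N,\delta_1)$-tame.

The functions $F_n$ are bounded in $L^2(0,t_1;L^2)$. By Lemma 4, they converge to $F(m(t))$ in distributions for every $t$. Thus $F_n\rightharpoonup F(m)$ in $L^2(0,t_1;L^2)$. Since $m^n\to m$ boundedly and locally in measure, also $b_n\rightharpoonup b(m)$. Hence $m$ is a path solution.

By Lemma 8, the limit does not depend on the subsequence. So $m^n$ converges along all of $I(t_1)$. The sets $I(t_1)$ decrease as $t_1$ increases, so these limits are consistent.

*Step 4: adaptedness.* On $\{t<\tau\}$, let $n_l(t)=\min\{n\ge l:\tau_n>t\}$. These indices are $\mathcal F_t$-measurable, and
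$$
m(t)=\lim_{l\to\infty}m^{n_l(t)}(t)\quad\text{in }L^2_{\rm loc}.
$$
Thus $m$ is adapted. The bounds in Step 3 do not depend on $t_1$, so $m$ extends by $L^2$ continuity to a path solution on $[0,\tau]$. It solves (1) by Section 4. Proposition 6 gives the bound in $W$. ∎

## 6. Completion of the proof of Theorem 1

**Lemma 10.** Let $\rho\le\rho'$ be bounded stopping times in the interval of definition of a solution. Suppose $\int_\rho^{\rho'}\|f\|_W^2dt<\infty$ almost surely. Then, almost surely, $m$ is continuous in $V$ and $\mathcal D$ is constant on $[\rho,\rho']$.

*Proof.* Shift time by $\rho$ and restrict to the event $\|f(\rho)\|_V\le L$. Stop at $\rho'$, or earlier if $\int_\rho^t\|f\|_W^2$ reaches $L$. Continue afterwards by the equation $\partial_tf=-(A+c_0)f$.

By (3), the resulting process satisfies the hypotheses of the variational Itô formula in the triple $W\subset V\subset L^2$, with duality $\langle\beta,(A+c_0)f\rangle$. This gives continuity in $V$. From the formula for $\|f\|_V^2$, subtract the ordinary Itô formula for $c_0\|f\|^2$. Since $\langle Am,b(m)\rangle=-\lambda\|F(m)\|^2$, the result says that $\mathcal D$ is constant. Let $L\to\infty$. ∎

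**Global existence.** Work in the augmented Brownian filtration and fix $T$. Let $\mathfrak S$ be the set of stopping times $\sigma\le T$ for which there is a solution on $[0,\sigma]$ with nondecreasing $\mathcal D$. It contains $0$. By Section 4, any two such solutions agree on their common interval. Hence $\mathfrak S$ is closed under taking maxima. There is therefore an increasing sequence $\sigma_i\in\mathfrak S$ with limit $\bar\sigma=\operatorname{ess\,sup}\mathfrak S$.

For any of these solutions put $Z=1+\|f\|_V^2$. The definition of $\mathcal D$, Itô's formula for $\|f\|^2$, and (3) give
$$
Z(t)+\lambda\int_0^t\|F(m)\|^2dr+2\mathcal D(t)\le Z(0)+C\int_0^tZ\,dr+M(t),
$$
where $M$ is a continuous local martingale with $d[M]\le CZ^2dt$. The right side is continuous and dominates $Z$. Stop when it reaches a given level, apply the Burkholder–Davis–Gundy and Gronwall inequalities, and remove the stopping. For $q\ge2$ this yields
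$$
\mathbb E\Big[\Big(\sup_{t\le\sigma}Z(t)+\int_0^\sigma\|F(m)\|^2dt+\mathcal D(\sigma)\Big)^q\Big]\le C_{q,T}Z(0)^q, \tag{17}
$$
uniformly in $\sigma\in\mathfrak S$.

By monotone convergence, these bounds hold on $\bigcup_i[0,\sigma_i]$. Equation (13) then extends $m$ continuously in $L^2$ to time $\bar\sigma$, with $m(\bar\sigma)\in\mathcal M$. Weak lower semicontinuity of the $V$ norm shows that $\mathcal D$ remains nondecreasing. Thus $\bar\sigma\in\mathfrak S$.

Apply Proposition 9 with initial value $m(\bar\sigma)$, filtration $\mathcal F_{\bar\sigma+t}$ and Brownian motions $B^k_{\bar\sigma+t}-B^k_{\bar\sigma}$. By Lemma 10, $\mathcal D$ is constant on the new interval. So $(\bar\sigma+\tau)\wedge T\in\mathfrak S$ with $\tau>0$. Maximality forces $\bar\sigma=T$ almost surely.

The solutions for different $T$ agree, and so define a global right-continuous solution. By (13), it is also a solution for the original filtration. The moment bound is (17). For Hölder continuity, note that $b(m)\in L^2(0,T;L^2)$ and $\sum_k\|m\times h_k\|^2\le\sum_k\nu_k^2$. Apply Cauchy–Schwarz to the drift and Kolmogorov's criterion to the stochastic integral. This proves (a).

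**Singular times.** The function $\mathcal D$ is nondecreasing and right-continuous. Let $\Delta(t)=\mathcal D(t)-\mathcal D(t-)$, with $\Delta(0)=0$. This is the energy drop at time $t$. Weak continuity in $V$ gives
$$
\lim_{r\uparrow t}\|m(r)-m(t)\|_V^2=2\Delta(t). \tag{18}
$$
Put $\gamma=\frac12\delta_0^2\mu_\infty\in(0,\infty]$ and $\Sigma'=\{t:\Delta(t)\ge\gamma\}$.

If $t\notin\Sigma'$, choose $N$ such that
$$
\sqrt{2\Delta(t)}+\|\Pi_Nf(t)\|_V<\delta_0\mu_N^{1/2}.
$$
By (18) and right-continuity, $m(r)$ is $(N,\delta_0)$-tame for all $r$ near $t$. By Proposition 6, $\|f\|_W^2$ is integrable near $t$.

Now apply Lemma 10 to the countably many pairs
$$
\rho\in\mathbb Q_{\ge0},\qquad \rho'=(\rho+1)\wedge\inf\Big\{r\ge\rho:\int_\rho^r\|f\|_W^2>L\Big\},\qquad L\in\mathbb N.
$$
Every $t\notin\Sigma'$ has a neighbourhood in $[0,\infty)$ contained in one of the intervals $[\rho,\rho']$. So $m$ is continuous in $V$, and $\mathcal D$ is locally constant, outside $\Sigma'$. By (18), $\Sigma=\Sigma'$.

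If $\mu_\infty=\infty$, this set is empty and $\mathcal D\equiv0$. Otherwise $\gamma\,\#(\Sigma\cap[0,T])\le\mathcal D(T)$, so (17) gives all moments, and $\mathcal D$ is the sum of its jumps.

**Topology.** Let $m\in\mathcal M$. Fix a small $\delta$, and choose $N$ so that a $V$-neighbourhood of $m$ in $\mathcal M$ is $(N,\delta)$-tame. By (5) and (6), every $m'$ in this neighbourhood satisfies
$$
|S_jm'|\ge\tfrac12,\qquad \|S_{j+1}m'-S_jm'\|_\infty\le\tfrac14\qquad(j\ge J).
$$
The continuous maps $S_jm'/|S_jm'|$, $j\ge J$, are therefore homotopic. On $\mathbb R^d$, the homotopies equal $e$ at infinity. The common class is by definition the homotopy class of $m'$. It agrees with the usual class for uniformly continuous maps.

Since $S_J:V\to L^\infty$ is continuous, the class is locally constant on $\mathcal M$. It is therefore locally constant in time outside $\Sigma$. This completes (c) and (d). ∎

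## 7. Proof of Theorem 2

We add to the energy a functional whose gradient is normal to the sphere. It does not change the equation, but its coefficient can be recovered from the resulting solution.

**Admissible data.** Let
$$
w(x)=\big(\sin2\pi x_2,\ \sin2\pi x_3,\ 2-\cos2\pi x_1-\cos2\pi x_2-\cos2\pi x_3\big),\qquad m^0=w/|w|.
$$
The only zeros of $w$ are $(\pm\frac14,0,0)$, and both are nondegenerate. Hence $|\nabla^2m^0|\le C\varrho^{-2}$, where $\varrho$ is the distance to these points. So $m^0\in W^{2,r}$ for all $r<3/2$. Sobolev embedding gives $m^0\in H^s$ for all $s<3/2$. The function (2) is $4\pi$ times the degree of $m^0(x_1,\cdot)$, and this degree jumps by $\pm1$ at $x_1=\pm\frac14$.

**Reduction to zero noise.** For constant $h_k$, the matrix $Y(t)\in SO(3)$ does not depend on $x$, and $b(Ym)=Yb(m)$. By (13), if $\partial_tm=b(m)$, then $Ym$ solves (1). It therefore suffices to treat the deterministic equation.

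**The added functional.** For smooth periodic $g=g(x_1)$, define
$$
\Lambda_g(v)=\int_{\mathbb T^3}g\ v\cdot(\partial_2v\times\partial_3v)\,dx.
$$
This functional is continuous along sequences that converge in $H^1$ and are bounded in $L^\infty$. For smooth $v$, integration by parts and translation in $x_1$ give
$$
\nabla\Lambda_g(v)=3g\,\partial_2v\times\partial_3v,\qquad \langle\nabla\Lambda_g(v),\partial_1v\rangle=-\Lambda_{g'}(v). \tag{19}
$$
Let $m^0$ be any datum as in the theorem. Since (2) is not constant, we can fix $g$ with $\Lambda_{g'}(m^0)\ne0$. For each $\theta\in\mathbb R$ we construct a solution satisfying
$$
\langle m\times F(m),\partial_1m\rangle=\theta\,\Lambda_{g'}(m)\qquad\text{for a.e. }t. \tag{20}
$$

*Step 1: the flow with a smoothed functional.* Fix $j$. Choose $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,2]$, and set
$$
\Phi(v)=\theta\,\psi(\|S_jv\|^2)\,\Lambda_g(S_jv).
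$$
This is a bounded smooth function of finitely many Fourier coefficients. Near any sphere-valued map, it equals $\theta\Lambda_g(S_jv)$.

Let $R_n$ be the orthogonal projection onto $|\xi|\le n$, with $n\ge2^{j+1}$. Since $R_nm^0\to m^0$ in $L^4$, we can choose $\kappa_n\to\infty$ with
$$
\kappa_n/n\to0,\qquad \kappa_n\int(|R_nm^0|^2-1)^2\to0.
$$
In the range of $R_n$, solve the ordinary differential equation
$$
\partial_tv_n=-\lambda G_n+R_n\big(\operatorname{pr}(v_n)\times G_n\big),\qquad v_n(0)=R_nm^0,
$$
where
$$
G_n=Av_n+\nabla\Phi(v_n)+\kappa_nR_n\big((|v_n|^2-1)v_n\big).
$$
Then
$$
\frac d{dt}\Big(E(v_n)+\Phi(v_n)+\frac{\kappa_n}4\int(|v_n|^2-1)^2\Big)=-\lambda\|G_n\|^2.
$$
Translation invariance of $E$ and of the penalty also gives
$$
\langle G_n,\partial_1v_n\rangle=\langle\nabla\Phi(v_n),\partial_1v_n\rangle. \tag{21}
$$

The $v_n$ are global and bounded in $L^\infty(0,\infty;H^s)$. Both $G_n$ and $\partial_tv_n$ are bounded in $L^2(0,\infty;L^2)$. Since $s>1$, a subsequence of $v_n$ converges in $C([0,T];H^1)$ for every $T$ to a sphere-valued map $m^{(j)}$. We may also assume $G_n\rightharpoonup G^{(j)}$.

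Test $G_n$ against $\phi\times v_n$, with $\phi$ smooth. Since $v_n\cdot(\phi\times v_n)=0$, the contribution of the penalty has absolute value
$$
\kappa_n\big|\big\langle(|v_n|^2-1)v_n,(R_n-1)(\phi\times v_n)\big\rangle\big|\le C_\phi\frac{\kappa_n}n\big(1+\|v_n\|_{L^6}^3\big)\|v_n\|_{H^1}\to0.
$$
Lemma 4 handles the term $Av_n$. Strong convergence in $H^1$ allows passage to the limit in (21). Writing $m=m^{(j)}$ and $G=G^{(j)}$, we obtain for a.e. $t$
$$
\begin{aligned}
\partial_tm&=-\lambda G+m\times G,\\
m\times G&=F(m)+\theta\,m\times S_j\nabla\Lambda_g(S_jm),\\
\langle G,\partial_1m\rangle&=-\theta\Lambda_{g'}(S_jm).
\end{aligned} \tag{22}
$$
Lower semicontinuity gives, for every $t$,
$$
E(m(t))+\theta\Lambda_g(S_jm(t))+\lambda\int_0^t\|G\|^2dr\le E(m^0)+\theta\Lambda_g(S_jm^0). \tag{23}
$$

*Step 2: removing the smoothing.* For $|m|=1$, interpolation and $s>1$ give
$$
|\theta\Lambda_g(S_jm)|\le C_\theta\|\nabla m\|^2\le\tfrac12E(m)+C'_\theta,
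$$
uniformly in $j$. So (23) bounds $m^{(j)}$ in $L^\infty(0,\infty;H^s)$, and bounds $G^{(j)}$ and $\partial_tm^{(j)}$ in $L^2(0,\infty;L^2)$. Along a subsequence, $m^{(j)}\to m$ in $C([0,T];H^1)$ for every $T$, and $G^{(j)}\rightharpoonup G$.

For each $t$, the maps $S_jm^{(j)}$ converge to $m$ in $H^1$ and are bounded in $L^\infty$. By (19),
$$
m^{(j)}\times S_j\nabla\Lambda_g(S_jm^{(j)})\longrightarrow 3g\ m\times(\partial_2m\times\partial_3m)\quad\text{in }L^1,
$$
with bounds uniform in time. The limit is zero, because $\partial_2m$ and $\partial_3m$ are orthogonal to $m$. Using Lemma 4 again, (22) becomes
$$
\partial_tm=-\lambda G+m\times G,\qquad m\times G=F(m),\qquad \langle G,\partial_1m\rangle=-\theta\Lambda_{g'}(m).
$$
Since $|m|=1$, the first equation gives $m\cdot G=0$. Hence $G=-m\times F(m)$. It follows that $F(m)\in L^2(0,\infty;L^2)$, that $\partial_tm=b(m)$, and that (20) holds. Call this solution $m^\theta$.

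*Step 3: initial continuity and separation.* In the limit, (23) gives
$$
E(m^\theta(t))\le E(m^0)+\theta\big(\Lambda_g(m^0)-\Lambda_g(m^\theta(t))\big).
$$
The path $m^\theta$ is continuous in $H^1$, so the last term tends to zero as $t\downarrow0$. Together with weak continuity, this proves continuity in $H^s$ at $t=0$.

Finally, $\Lambda_{g'}(m^\theta(t))\to\Lambda_{g'}(m^0)\ne0$ as $t\downarrow0$. Identity (20) therefore determines $\theta$ from the restriction of $m^\theta$ to any interval $[0,t_1]$ with $t_1>0$. Distinct values of $\theta$ give solutions that differ on every such interval. ∎

## References

1. F. Alouges, A. Soyeur, *On global weak solutions for Landau–Lifshitz equations: existence and nonuniqueness*, Nonlinear Anal. 18 (1992).
2. F. Bethuel, J.-M. Coron, J.-M. Ghidaglia, A. Soyeur, *Heat flows and relaxed energies for harmonic maps*, in Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkhäuser, 1992.
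3. H. Brezis, L. Nirenberg, *Degree theory and BMO, Part I*, Selecta Math. 1 (1995).
4. Z. Brzeźniak, B. Goldys, T. Jegaraj, *Weak solutions of a stochastic Landau–Lifshitz–Gilbert equation*, Appl. Math. Res. Express (2013).
5. Z. Brzeźniak, B. Goldys, T. Jegaraj, *Large deviations and transitions between equilibria for stochastic Landau–Lifshitz–Gilbert equation*, arXiv:1202.0370.
6. O. Chugreeva, C. Melcher, *Strong solvability of regularized stochastic Landau–Lifshitz–Gilbert equation*, arXiv:1705.10184.
7. J.-M. Coron, *Nonuniqueness for the heat flow of harmonic maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990).
8. F. Da Lio, T. Rivière, *Three-term commutator estimates and the regularity of 1/2-harmonic maps into spheres*, Anal. PDE 4 (2011).
9. A. Freire, *Uniqueness for the harmonic map flow in two dimensions*, Calc. Var. 3 (1995).
10. B. Goldys, C. Jiao, C. Melcher, *Stochastic Landau–Lifshitz–Gilbert equations for frustrated magnets under fluctuating currents*, arXiv:2306.15843.
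11. B. Goldys, C. Jiao, C. Melcher, *Pathwise solvability and bubbling in 2D stochastic Landau–Lifshitz–Gilbert equations*, 2025.
12. B. Goldys, K.-N. Le, T. Tran, *A finite element approximation for the stochastic Landau–Lifshitz–Gilbert equation*, J. Differential Equations 260 (2016).
13. P. Harpes, *Uniqueness and bubbling of the 2-dimensional Landau–Lifshitz flow*, Calc. Var. 20 (2004).
14. A. Hocquet, *Struwe-like solutions for the stochastic harmonic map flow*, J. Evol. Equ. 18 (2018).
15. R. Lasarzik, S. Metzger, M. E. V. Reiter, *Numerical approximation of probabilistically strong solutions to the stochastic harmonic map heat flow*, arXiv:2610.32588.
16. W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.
17. C. Melcher, Z. N. Sakellaris, *Global dissipative half-harmonic flows into spheres: small data in critical Sobolev spaces*, arXiv:1806.06818.
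18. M. Rupflin, *Uniqueness for the heat flow for extrinsic polyharmonic maps in the critical dimension*, Comm. Partial Differential Equations 36 (2011).
19. A. Schikorra, *Regularity of n/2-harmonic maps into spheres*, J. Differential Equations 252 (2012).
20. M. Struwe, *On the evolution of harmonic mappings of Riemannian surfaces*, Comment. Math. Helv. 60 (1985).
21. M. Struwe, *Plateau flow or the heat flow for half-harmonic maps*, Anal. PDE 17 (2024).
22. C. Wright, *Uniqueness of weak solutions of the Plateau flow*, Calc. Var. 63 (2024), article 152.
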